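\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\we}{\sim_{\mathbb{A}^{1}}}
\newcommand{\piA}{\pi^{\mathbb{A}^{1}}}
\renewcommand{\setminus}{\smallsetminus}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
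\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{$\A^{1}$-contractibility of Koras-Russell fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz, Pauli and {\O}stv{\ae}r showed that the simplicial suspension of a Koras-Russell fiber bundle is $\A^{1}$-contractible.
We give a short proof, which uses a section of the bundle, homotopy purity, Morel's degree, and the vanishing of one Chow group.
A separate argument shows that the suspension can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero.
The Russell cubic $\{x^{2}z=y^{2}+t^{3}+x\}$ is not isomorphic to $\A^{3}$ \cite{ML}, and yet it is $\A^{1}$-contractible \cite{DF}.
All fibers of its projection to the $x$-line are affine planes, except for one, which is a cylinder over a cuspidal curve.
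Dubouloz, Pauli and {\O}stv{\ae}r introduced the following class of $3$-folds, in which any finite number of such fibers may occur.

\begin{defn}[{\cite[Definition 1.7]{DPO}}]
Let $s\in F[x]$ be nonconstant, let $R\in F[x,y,t]$, and put
\[
\X(s,R):=\{s(x)z=R(x,y,t)\}\subset\A^{4}.
\]
One calls $\pr_{x}\colon\X(s,R)\to\A^{1}$ a \emph{Koras-Russell fiber bundle} when $\X(s,R)$ is smooth and, for each root $a$ of $s$,
the scheme $\{R(a,y,t)=0\}\subset\A^{2}$ is an integral rational curve having one place at infinity and only unibranch singularities.
\end{defn}

The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.13]{DPO}}]
\label{thm:main}
Every Koras-Russell fiber bundle, pointed by any rational point, satisfies
\[
\X(s,R)\wedge S^{1}\we\X(s,R)\wedge\PP^{1}\we\ast.
\]
\end{theorem}

Only the shape of the fibers enters the argument.

\begin{defn}
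\label{def:cuspidal}
A \emph{cuspidal line} is an integral curve $\C$, possibly smooth, whose normalization is a bijective morphism $\A^{1}\to\C$.
Let $\X$ be a smooth affine scheme of pure dimension $3$.
A morphism $\rho\colon\X\to\A^{1}$ is a \emph{cuspidal $\A^{2}$-fibration} if there is a nonempty finite set $Z\subset\A^{1}(F)$, with open complement $B$, such that
\begin{itemize}
\item[(a)] $\rho^{-1}(B)\cong B\times\A^{2}$ over $B$, and
\item[(b)] for $a\in Z$, the scheme-theoretic fiber $\rho^{-1}(a)$ is isomorphic to $\C_{a}\times\A^{1}$ for a cuspidal line $\C_{a}$.
\end{itemize}
\end{defn}

\begin{theorem}
\label{thm:cuspidal}
If $\rho\colon\X\to\A^{1}$ is a cuspidal $\A^{2}$-fibration, then $\X\wedge S^{1}\we\ast$ for any rational basepoint.
\end{theorem}

This contains Theorem \ref{thm:main}, and also its analogue for iterated Koras-Russell $3$-folds \cite[Theorem 1.16]{DPO}; see Examples \ref{ex:KR} and \ref{ex:iterated}.
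Whether $\X(s,R)$ itself is $\A^{1}$-contractible is left undecided in \cite[Remark 1.14]{DPO}.
With two further results from the literature, our method settles this too.

\begin{theorem}
\label{thm:unsuspended}
Koras-Russell fiber bundles and iterated Koras-Russell $3$-folds of the first kind are $\A^{1}$-contractible.
\end{theorem}

\subsection*{Relation to other works}
Hoyois, Krishna and {\O}stv{\ae}r proved that Koras-Russell $3$-folds of the first and second kind are stably $\A^{1}$-contractible, using higher Chow groups and the slice filtration \cite{HKO}.
Dubouloz and Fasel proved $\A^{1}$-contractibility for the first kind \cite{DF}.
They identify the complement of a line with $\A^{2}\setminus\{0\}$ up to homotopy, by means of $\A^{1}$-bundles over an algebraic space.
Later work such as \cite{CMR}, \cite{DG} and \cite{Ma} builds on their argument.

The proof of Theorem \ref{thm:main} in \cite{DPO}, which is the only one we know of, combines both methods to treat the $3$-folds $\{x^{n}z=y^{\alpha_{1}}+t^{\alpha_{2}}+xp(x,y,t)\}$.
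It then reduces to these by an induction through affine modifications, which rests on theorems of Lin-Zaidenberg, Sathaye, and Bass-Connell-Wright.
Our proof needs none of these three theorems, no induction, no algebraic spaces, and no stable contractibility result.

From \cite{DF} and \cite{DPO} we keep the idea of deleting the singular lines of the fibers and testing the resulting map of spheres by Morel's degree.
The idea of collapsing a section comes from Asok-Dubouloz-{\O}stv{\ae}r \cite[Theorem 3.1.1]{ADO}, who refine a technique of \cite{ADF};
Lemma \ref{lem:smoothlocus} is a special case of their result, and we include its proof.
Vanishing results for the Chow groups of Koras-Russell $3$-folds go back to \cite{Mu} and \cite{HKO}.
The simplification comes from two observations.
First, $\rho$ always has a section, and collapsing it determines the homotopy type of the smooth locus of $\rho$ for all fibers at once.
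Second, since $F$ is algebraically closed, the degree is an integer matrix, and the ordinary Chow group $\CH^{2}(\X)$ suffices to show that it is invertible.

\subsection*{Outline}
Section \ref{sec:background} states the general results of $\A^{1}$-homotopy theory that we use.
In Section \ref{sec:geometry} we show that a cuspidal $\A^{2}$-fibration has a section and that $\CH^{2}(\X)=0$.
In Section \ref{sec:suspension} the section is used to write $\X\wedge S^{1}$ as the cofiber of a self-map of a wedge of spheres, with one sphere for each cusp.
The vanishing of $\CH^{2}(\X)$ makes this map an equivalence, which proves Theorems \ref{thm:cuspidal} and \ref{thm:main}.
Section \ref{sec:desuspension} proves Theorem \ref{thm:unsuspended} and is not needed for the other two theorems.

\section{Background in $\A^{1}$-homotopy theory}
\label{sec:background}

Spaces are simplicial Nisnevich sheaves on smooth $F$-schemes, with the $\A^{1}$-model structure of \cite{MV}.
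Monomorphisms are cofibrations, so quotients by subspaces are homotopy cofibers, and collapsing an $\A^{1}$-contractible subspace is an $\A^{1}$-weak equivalence.
We write $[-,-]$ for morphisms in the pointed homotopy category, and set
\[
\Sigma_{s}\Y:=\Y\wedge S^{1},\qquad
T:=\A^{1}/\GG_{m}\we\PP^{1}\we S^{1}\wedge\GG_{m},\qquad
\W_{r}:=\bigvee_{i=1}^{r}T^{\wedge 2}.
\]

\subsection{Homotopy purity}
Let $\D\subset\Y$ be a closed immersion of smooth schemes of codimension $c$.
A trivialization of its normal bundle determines an equivalence \cite[\S3, Theorem 2.23]{MV}:
\begin{equation}
\label{eq:purity}
\Y/(\Y\setminus\D)\we T^{\wedge c}\wedge\D_{+}.
\end{equation}
It is natural for morphisms $f\colon\Y'\to\Y$ of smooth schemes transverse to $\D$, when $f^{-1}(\D)$ carries the pulled back trivialization \cite[Theorem 3.23]{Ho}.
If $\D$ is a disjoint union of $r$ points or of $r$ affine lines, then the normal bundle is trivial, and \eqref{eq:purity} is equivalent to a wedge of $r$ copies of $T^{\wedge c}$.

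\subsection{Self-maps of wedges of spheres}
Let $h(\Y):=\widetilde{H}^{4,2}(\Y,\ZZ)$ be the reduced motivic cohomology of a pointed space $\Y$.
The functor $h$ is representable in the pointed homotopy category, so it takes cofiber sequences to exact sequences and finite wedges to direct sums.
Moreover, $h(T^{\wedge2})=\ZZ$ \cite[\S2]{Vo}, and $h(\Y)\cong\CH^{2}(\Y)$ when $\Y$ is a pointed smooth scheme \cite[Corollary 19.2]{MVW}.

We use the following theorems of Morel \cite{Mo}.
\begin{itemize}
\item[(M1)] For $n\geq1$, an $n$-fold simplicial suspension is $\A^{1}$-$(n-1)$-connected (Theorem 6.38).
\item[(M2)] If $\Y$ is $\A^{1}$-$(n-1)$-connected, $n\geq1$, and $\piA_{n}(\Y)$ is abelian, then the Hurewicz map
$\piA_{n}(\Y)\to\widetilde{H}^{\A^{1}}_{n}(\Y)$ is an isomorphism (Theorems 5.46, 6.35 and 6.37).
Here reduced $\A^{1}$-homology takes finite wedges to direct sums, and $\Sigma_{s}$ shifts it by one degree.
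\item[(M3)] If $\Y$ is $\A^{1}$-connected, then $[T^{\wedge2},\Y]\cong\piA_{2}(\Y)_{-2}(F)$ naturally in $\Y$ (Theorem 6.13).
The subscript means applying twice the additive functor $M\mapsto\ker\bigl(M(\GG_{m}\times-)\xrightarrow{1^{*}}M\bigr)$.
\item[(M4)] The ring $[T^{\wedge2},T^{\wedge2}]$ is the Grothendieck-Witt ring of $F$ (Corollary 6.43). For our field $F$ this is $\ZZ$.
\end{itemize}

\begin{lemma}
\label{lem:degree}
If $f\in[\W_{r},\W_{r}]$ induces a surjection on $h(\W_{r})=\ZZ^{r}$, then $f$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\iota_{1},\dots,\iota_{r}\colon T^{\wedge2}\to\W_{r}$ be the inclusions.
Both spaces are double suspensions, so by (M1) and (M2) the $\iota_{j}$ induce an isomorphism $\piA_{2}(T^{\wedge2})^{\oplus r}\cong\piA_{2}(\W_{r})$.
By (M3) and (M4), they form a basis of the abelian group $[T^{\wedge2},\W_{r}]$.
Hence the homomorphism
\[
[T^{\wedge2},\W_{r}]\to\Hom(h(\W_{r}),h(T^{\wedge2})),\qquad\alpha\mapsto\alpha^{*},
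\]
takes a basis to a basis.
Taking $r$-fold products, we see that $[\W_{r},\W_{r}]\to\operatorname{End}(h(\W_{r}))$ is bijective.
A surjective endomorphism $f^{*}$ of $\ZZ^{r}$ is invertible, so its inverse is $g^{*}$ for some $g$.
Then $fg$ and $gf$ induce the identity on $h(\W_{r})$, and so both equal the identity.
\end{proof}

\section{Sections and a Chow group calculation}
\label{sec:geometry}

\subsection{Examples of cuspidal $\A^{2}$-fibrations}

\begin{example}
\label{ex:KR}
A Koras-Russell fiber bundle is a cuspidal $\A^{2}$-fibration, with $Z$ the set of roots of $s$.
Over $B$ we can solve for $z$, which gives (a).
The fiber over $a\in Z$ is $\C_{a}\times\A^{1}_{z}$ with $\C_{a}=\{R(a,y,t)=0\}$.
This affine curve is rational with one place at infinity, so its normalization is $\A^{1}$.
It is unibranch, so the normalization map is bijective.
\end{example}

\begin{example}
\label{ex:iterated}
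The iterated Koras-Russell $3$-folds of the first kind are the hypersurfaces
\[
\{x^{n_{1}}z=w^{\alpha_{1}}+t^{\alpha_{2}}+xp(x,w,t)\}\subset\A^{4}_{x,y,z,t},\qquad w:=x^{n_{2}}y+z^{m},
\]
with $m,n_{i},\alpha_{i}\geq2$, $\gcd(m\alpha_{1},\alpha_{2})=1$ and $p(0,0,0)\neq0$.
Where $x\neq0$ we can solve for $z$ and then for $y$, so $w,t$ are fiber coordinates for $\pr_{x}$.
The fiber over $0$ is $\{z^{m\alpha_{1}}+t^{\alpha_{2}}=0\}\times\A^{1}_{y}$.
Along its singular line the $x$-derivative of the equation is $\pm p(0,0,0)$, so the $3$-fold is smooth.
Thus $\pr_{x}$ is a cuspidal $\A^{2}$-fibration.
\end{example}

\subsection{Existence of a section}
From now on $\rho\colon\X\to\A^{1}_{x}$ is a cuspidal $\A^{2}$-fibration, with the notation of Definition \ref{def:cuspidal}.
Let $\C_{a}^{\circ}$ be the smooth locus of $\C_{a}$, and let $r_{a}$ be the number of singular points of $\C_{a}$.
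Put
\[
\UU:=\rho^{-1}(B),\qquad
\LL:=\coprod_{a\in Z}(\C_{a}\setminus\C_{a}^{\circ})\times\A^{1},\qquad
\X^{\circ}:=\X\setminus\LL.
\]
With its reduced structure, $\LL$ is a disjoint union of $r:=\sum_{a}r_{a}$ affine lines.
By the Jacobian criterion, $\X^{\circ}$ is the locus where $d\rho\neq0$, that is, where $\rho$ is smooth.

\begin{lemma}
\label{lem:section}
The morphism $\rho$ has a section $\sigma\colon\A^{1}\to\X^{\circ}$.
\end{lemma}
\begin{proof}
Choose generators $g_{1},\dots,g_{k}$ of the $F[x]$-algebra $\mathcal{O}(\X)$.
By (a) they are polynomials in two variables over $\mathcal{O}(B)$.
For $a\in Z$ consider the set
\[
\Omega_{a}:=\{v\in F((x-a))^{2}\mid g_{j}(v)\in F[[x-a]]\text{ for all }j\}
\]
of formal sections of $\rho$ at $a$.
It is open in the $(x-a)$-adic topology because polynomials are continuous.
It is nonempty by Hensel's lemma, applied at a rational point of $\C_{a}^{\circ}\times\A^{1}$.
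By the Chinese remainder theorem, $\mathcal{O}(B)$ is dense in $\prod_{a\in Z}F((x-a))$, so some $v\in\mathcal{O}(B)^{2}$ lies in every $\Omega_{a}$.
Then each $g_{j}(v)\in\mathcal{O}(B)$ has no pole on $Z$, and so lies in $F[x]$.
Thus $v$ defines a section $\sigma\colon\A^{1}\to\X$.
Its image lies in $\X^{\circ}$ because $d\rho\circ d\sigma=\mathrm{id}$.
\end{proof}

\subsection{Cycles of codimension two}

\begin{lemma}
\label{lem:chow}
We have $\CH^{2}(\X)=0$.
\end{lemma}
\begin{proof}
Consider the exact localization sequence \cite[Proposition 1.8]{Fu}:
\[
\bigoplus_{a\in Z}\CH_{1}(\C_{a}\times\A^{1})\to\CH^{2}(\X)\to\CH^{2}(B\times\A^{2}).
\]
The last group is $\CH^{2}(B)=0$.
The finite normalization map $\A^{2}\to\C_{a}\times\A^{1}$ is an isomorphism over $\C_{a}^{\circ}\times\A^{1}$, and it maps a line isomorphically onto each singular line.
So every integral curve in $\C_{a}\times\A^{1}$ is the birational image of a curve in $\A^{2}$.
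Hence $\CH_{1}(\C_{a}\times\A^{1})$ is a quotient of $\CH_{1}(\A^{2})=0$.
\end{proof}

\section{Unstable $\A^{1}$-contractibility}

\subsection{$\A^{1}$-contractibility after simplicial suspension}
\label{sec:suspension}
Fix $\sigma$ as in Lemma \ref{lem:section}.
We point $\X^{\circ}$ and $\X$ by $\sigma(b)$ for some $b\in B(F)$, and we point $\C_{a}^{\circ}$ by the projection of $\sigma(a)$.
The choice of basepoint does not affect Theorem \ref{thm:cuspidal}, since $\Sigma_{s}\X$ is equivalent to the unreduced suspension of $\X$.

\begin{lemma}
\label{lem:smoothlocus}
There is a pointed equivalence $\X^{\circ}\we\bigvee_{a\in Z}T\wedge\C_{a}^{\circ}$.
\end{lemma}
\begin{proof}
Let $\E\subset\X^{\circ}$ be the union of the subsheaves $\UU$ and $\sigma(\A^{1})$, that is, the pushout of $\UU\xleftarrow{\sigma}B\to\A^{1}$.
By (a), the monomorphism $B\to\UU$ is an $\A^{1}$-weak equivalence, and hence so is $\A^{1}\to\E$.
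Thus $\E$ is $\A^{1}$-contractible.

Put $B_{a}:=B\cup\{a\}$ and $\X_{a}^{\circ}:=\X^{\circ}\cap\rho^{-1}(B_{a})$.
The open sets $\X_{a}^{\circ}$ cover $\X^{\circ}$, and any two of them intersect in $\UU$.
Likewise the $B_{a}$ cover $\A^{1}$, and any two intersect in $B$.
Therefore
\begin{equation}
\label{eq:wedge}
\X^{\circ}\we\X^{\circ}/\E=\bigvee_{a\in Z}\Q_{a}^{\circ},\qquad
\Q_{a}^{\circ}:=\operatorname{cofiber}\bigl(\sigma\colon B_{a}/B\hookrightarrow\X_{a}^{\circ}/\UU\bigr).
\end{equation}
The function $x-a$ is an equation for the smooth divisor $\X_{a}^{\circ}\setminus\UU=\C_{a}^{\circ}\times\A^{1}$, and its pullback by $\sigma$ is an equation for the reduced point $a\in B_{a}$.
So \eqref{eq:purity} identifies the map in \eqref{eq:wedge} with the inclusion
\[
T\wedge\{\sigma(a)\}_{+}\hookrightarrow T\wedge(\C_{a}^{\circ}\times\A^{1})_{+}.
\]
It follows that $\Q_{a}^{\circ}\we T\wedge(\C_{a}^{\circ}\times\A^{1})\we T\wedge\C_{a}^{\circ}$.
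\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuspidal}]
Consider the cofiber sequence
\begin{equation}
\label{eq:cofiber}
\X^{\circ}\to\X\to\X/\X^{\circ}\xrightarrow{\ \partial\ }\Sigma_{s}\X^{\circ}\to\Sigma_{s}\X.
\end{equation}
Purity for the $r$ lines of $\LL$ gives $\X/\X^{\circ}\we\W_{r}$.

Since the normalization of $\C_{a}$ is bijective, $\C_{a}^{\circ}$ is the complement of exactly $r_{a}$ points in $\A^{1}$.
By purity for these points, $\Sigma_{s}\C_{a}^{\circ}\we\A^{1}/\C_{a}^{\circ}$ is a wedge of $r_{a}$ copies of $T$.
Lemma \ref{lem:smoothlocus} now gives
\[
\Sigma_{s}\X^{\circ}\we\bigvee_{a\in Z}T\wedge\Sigma_{s}\C_{a}^{\circ}\we\W_{r}.
\]
We may thus view $\partial$ as a self-map of $\W_{r}$.
By \eqref{eq:cofiber} and Lemma \ref{lem:chow} there is an exact sequence
\[
h(\Sigma_{s}\X^{\circ})\xrightarrow{\ \partial^{*}\ }h(\X/\X^{\circ})\to h(\X)\cong\CH^{2}(\X)=0.
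\]
By Lemma \ref{lem:degree}, $\partial$ is an $\A^{1}$-weak equivalence. Hence its cofiber $\Sigma_{s}\X$ is $\A^{1}$-contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Example \ref{ex:KR} and Theorem \ref{thm:cuspidal} give $\X(s,R)\wedge S^{1}\we\ast$.
Smashing with $\GG_{m}$ gives $\X(s,R)\wedge\PP^{1}\we\ast$.
\end{proof}

\subsection{$\A^{1}$-contractibility without suspension}
\label{sec:desuspension}
The two further results needed for Theorem \ref{thm:unsuspended} are the following.
\begin{itemize}
\item[(AD)] Let $\Y'\subset\Y$ be an open immersion of pointed $\A^{1}$-connected smooth schemes over an infinite field, whose complement is everywhere of codimension $2$.
Then $\piA_{1}(\Y')\to\piA_{1}(\Y)$ is an epimorphism of sheaves \cite[Theorem 4.1]{AD}.
\item[(LZ)] A cuspidal line that is closed in $\A^{2}$ has at most one singular point.
Indeed, over $\mathbb{C}$ it is $\{y^{k}=t^{l}\}$ in suitable coordinates, with $k,l\geq1$ coprime \cite{LZ}.
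The statement over $F$ follows by the Lefschetz principle.
\end{itemize}
By (LZ) and Examples \ref{ex:KR} and \ref{ex:iterated}, Theorem \ref{thm:unsuspended} is a special case of the next result.

\begin{prop}
Let $\rho\colon\X\to\A^{1}$ be a cuspidal $\A^{2}$-fibration with $r_{a}\leq1$ for all $a\in Z$. Then $\X$ is $\A^{1}$-contractible.
\end{prop}
\begin{proof}
By Lemma \ref{lem:smoothlocus}, $\X^{\circ}$ is equivalent to a simplicial suspension, so it is $\A^{1}$-connected by (M1).
Next let $K/F$ be a field extension and $q\in\X(K)$.
The fiber over $\rho(q)\in\A^{1}(K)$ is either $\A^{2}_{K}$ or some $(\C_{a}\times\A^{1})_{K}$.
In both cases it receives a morphism from $\A^{2}_{K}$ that is surjective on $K$-points.
So a map from $\A^{1}_{K}$ joins $q$ to $\sigma(\rho(q))$, and $\sigma$ joins this point to the basepoint.
Thus $\X$ is $\A^{1}$-chain connected, and hence $\A^{1}$-connected \cite[Proposition 2.2.7]{AM}.

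Define $\Q_{a}$ in the same way as $\Q_{a}^{\circ}$, with $\rho^{-1}(B_{a})$ in place of $\X_{a}^{\circ}$.
Exactly as in \eqref{eq:wedge}, we have $\X\we\X/\E=\bigvee_{a}\Q_{a}$.
So it suffices to show that each $\Q_{a}$ is $\A^{1}$-contractible.
Being a retract of $\X$ in the homotopy category, $\Q_{a}$ is $\A^{1}$-connected, and $\Sigma_{s}\Q_{a}\we\ast$ by Theorem \ref{thm:cuspidal}.
In particular $\widetilde{H}^{\A^{1}}_{*}(\Q_{a})=0$.

The projections to the wedge summands give a commutative diagram:
\[
\xymatrix{
\piA_{1}(\X^{\circ})\ar[r]\ar[d] & \piA_{1}(\X)\ar[d]\\
\piA_{1}(\Q_{a}^{\circ})\ar[r] & \piA_{1}(\Q_{a}).
}
\]
The top map is onto by (AD) and the right map has a section, so the bottom map is onto.
Since $r_{a}\leq1$, the curve $\C_{a}^{\circ}$ is $\A^{1}$ or $\GG_{m}$.
Accordingly, $\Q_{a}^{\circ}$ is either $\A^{1}$-contractible or equivalent to $T\wedge\GG_{m}\we\A^{2}\setminus\{0\}\we\mathrm{SL}_{2}$.
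As $\mathrm{SL}_{2}$ is a group, $\piA_{1}(\Q_{a}^{\circ})$ is abelian in both cases, and hence so is its quotient $\piA_{1}(\Q_{a})$.
Now (M2) shows by induction that $\piA_{n}(\Q_{a})=0$ for all $n\geq1$.
An $\A^{1}$-connected space with trivial homotopy sheaves is $\A^{1}$-contractible \cite[\S3, Proposition 2.14]{MV}, so $\Q_{a}\we\ast$.
\end{proof}

\end{document}
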